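# The Ξ⁻⁻ heptaquark as two anti-kaons and a nucleon: the optimal binding condition for arbitrary s-wave forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study when two anti-kaons and a nucleon can bind with the exotic isospin $I=3/2$. This is the heptaquark that Bicudo proposed for the $\Xi^{--}(1862)$ on the basis of a Hartree estimate. I bound the nonrelativistic three-body problem rigorously, for any repulsive $\bar K\bar K$ force and any s-wave $\bar KN$ force, nonlocal and absorptive ones included. Binding requires the $I=1$ attraction to exceed a fraction $c_*$ of the strength that binds $\bar KN$ itself, with $0.962\le c_*\le0.964$. This constant is optimal. For such forces the Hall–Post method gives only $0.743$, and the Richard–Fleck limit for local forces, $0.969$, fails. With Bicudo's potentials and any size parameter compatible with the $\Lambda(1405)$, no number of anti-kaons binds to a nucleon with maximal isospin. I also bound the mass of the $I=1/2$ partner and the effect of coupled channels.

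## I. Introduction

The NA49 collaboration reported an exotic baryon $\Xi^{--}$ at 1862 MeV, narrower than 18 MeV [1]. Bicudo [2] described it as a $\bar K-N-\bar K$ molecule with $I=3/2$. Using separable quark model potentials and the Hartree method, he obtained about 40 MeV of binding, and he left the exact three-body problem and the coupled channels open. Later searches did not confirm the signal [3]. They limit production rates, and do not decide whether such a molecule can bind.

The $\bar K\bar KN$ system has since been solved numerically, by variational methods [4] and with Faddeev equations [5,6]. These works use particular potentials and treat $I=1/2$, where they find a broad quasi-bound state.

Statements valid for all potentials come from the Hall–Post inequalities [7], optimised for unequal masses in Ref. [8] and reviewed in Ref. [9]. Let $m$ and $M$ be the anti-kaon and nucleon masses, and let $\kappa=m/(m+M)$. Let $g$ be the attraction in units of the strength that just binds a pair. For local forces, the method of Richard and Fleck [10] excludes three-body binding when

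$$g\le\tfrac12\left(1+\sqrt{1-\kappa^2}\right)=0.969 .\tag{1}$$

The method shifts the relative momentum of a pair by a multiple of the spectator momentum. This leaves a local potential unchanged, but not the nonlocal s-wave potentials of Refs. [2,5,6]. Without the shift one obtains only $g\le1/(1+\kappa)=0.743$.

Here I find the optimal limit for all s-wave forces. Section II proves an inequality that permits the momentum shift at a small cost. Section III derives the mass bounds and the optimal constant, and applies them. Section IV treats the decay channels, and Section V concludes.

## II. Framework

I take $m=495.7$ MeV and $M=938.9$ MeV, so that $\kappa=0.345532$ and the reduced mass is $\mu=324.4$ MeV. The $\bar K\bar KN$ threshold is at 1930.3 MeV, and the $\Xi^{--}(1862)$ would need 68 MeV of binding.

Consider $n$ anti-kaons, with momenta $\mathbf p_i$ in the overall rest frame. With $\mathbf q_i=\sum_{j\ne i}\mathbf p_j$, the relative momentum of anti-kaon $i$ and the nucleon is $\mathbf k_i=\mathbf p_i+\kappa\mathbf q_i$. The Hamiltonian is

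$$H=T+\sum_iV^{(i)}+W,\qquad T=\frac1{2\mu}\sum_i\mathbf k_i\cdot\mathbf p_i .\tag{2}$$

The potentials are bounded and conserve isospin. I make two further assumptions.

- The interaction among the anti-kaons is repulsive, $W\ge0$, as in Refs. [2,4].
- The $\bar KN$ potential acts in the s-wave, $V=\Pi V\Pi$. The projector $\Pi_i$ averages over the direction of $\mathbf k_i$ at fixed $\mathbf p_j$, $j\neq i$.

The isospin components $V_0$ and $V_1$ may have any range, rank and sign. They may also be complex, and $\mathrm{Re}\,V$ denotes the Hermitian part. A bound or quasi-bound state is a normalisable eigenvector of $H$. Its binding energy is $B=-\mathrm{Re}\,E=-\langle\mathrm{Re}\,H\rangle$.

The only two-body input is

$$b_I(c)=-\inf\mathrm{spec}\left(c\,\frac{k^2}{2\mu}+\mathrm{Re}\,V_I\right)\ge0,\tag{3}$$

the binding energy in $\mathrm{Re}\,V_I$ for a reduced mass $\mu/c$. The strength $g_I$ is the smallest $c\geq 0$ with $b_I(c)=0$. Thus $\mathrm{Re}\,V_I$ binds the pair exactly when $g_I>1$.

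The following inequality replaces the shift invariance of local forces.

**The s-wave inequality.** *For every vector $\mathbf Q$ that depends only on the spectator momenta,*

$$\Pi\,k^2\ \le\ |\mathbf k+\mathbf Q|^2+\tfrac13Q^2 .\tag{4}$$

*Proof.* Call the right-hand side $F$, and let a bar denote the average over the direction of $\mathbf k$. The Cauchy–Schwarz inequality gives $|\overline\psi|^2\le\overline{F^{-1}}\ \overline{F|\psi|^2}$, so it suffices to show that $k^2\,\overline{F^{-1}}\le1$. With $s=4Q/k$, the angular integral is

$$k^2\,\overline{F^{-1}}=\frac{h(s)}s,\qquad h(s)=\ln\frac{12+6s+s^2}{12-6s+s^2}.$$

The argument of the logarithm is a familiar Padé approximant of $e^s$. One has $h(0)=0$ and

$$h'(s)=1-\frac{s^4}{144-12s^2+s^4}\le1 ,$$

so $h(s)\le s$. ∎

## III. Binding in the exotic multiplets

### A. A mass bound for any number of anti-kaons

Let $c_n$ be the largest constant for which

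$$c_n\sum_i\Pi_i\frac{k_i^2}{2\mu}\le T .\tag{5}$$

It depends only on $n$ and $\kappa$.

**Criterion 1.** *Let $c\le c_n$. A state of maximal isospin $I=(n+1)/2$ obeys*

$$B\le n\,b_1(c).\tag{6}$$

*In particular there is no such state below threshold if $g_1\le c_n$. For $n=2$, $I=1/2$ and $b_0\ge b_1$,*

$$B\le\tfrac32\,b_0(c)+\tfrac12\,b_1(c).\tag{7}$$

*Moreover, for every mass ratio,*

$$c_2\ge\frac12\left(1+\sqrt{\frac{1-\kappa^2}{1+\kappa^2/3}}\right).\tag{8}$$

*Proof.* Since $V_I$ acts in the s-wave, Eq. (3) gives $\mathrm{Re}\,V_I\ge-c\,\Pi k^2/2\mu-b_I(c)$. Summing over the anti-kaons, and using Eq. (5) and $W\ge0$,

$$\mathrm{Re}\,H\ge-n\,b_1-(b_0-b_1)\sum_iP_i^0 ,$$

where $P_i^0=\frac14-\mathbf I_i\cdot\mathbf I_N$ projects pair $i$ on isospin zero. Every $P_i^0$ vanishes for maximal isospin. For $n=2$ and $I=1/2$ their sum has the eigenvalues $3/2$ and $1/2$. This proves Eqs. (6) and (7).

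To bound $c_n$, apply Eq. (4) to each pair with $\mathbf Q=-\xi\mathbf q_i$:

$$\sum_i\Pi_ik_i^2\le\sum_i\left(k_i^2-2\xi\,\mathbf k_i\cdot\mathbf q_i+\tfrac43\xi^2q_i^2\right).$$

The right-hand side and $2\mu T$ are quadratic forms with common normal modes. When all the $\mathbf p_i$ are equal, $\mathbf q_i=(n-1)\mathbf p_i$ and $\mathbf k_i=L\mathbf p_i$, with $L=1+(n-1)\kappa$. When they sum to zero, $\mathbf q_i=-\mathbf p_i$ and $\mathbf k_i=(1-\kappa)\mathbf p_i$. The ratios of the two forms in these modes are

$$\lambda_+=L-2(n-1)\xi+\frac{4(n-1)^2\xi^2}{3L},\qquad
\lambda_-=1-\kappa+2\xi+\frac{4\xi^2}{3(1-\kappa)} .\tag{9}$$

Therefore $c_n\ge1/\max(\lambda_+,\lambda_-)$ for every $\xi$. For $n=2$ put $\sigma^2=(1+\kappa^2/3)/(1-\kappa^2)$ and $\xi=\kappa/(1+\sigma)$. Then $\lambda_+=\lambda_-=2\sigma/(1+\sigma)$, which gives Eq. (8). ∎

Table I compares the result with the unshifted Hall–Post bound, which is the case $\xi=0$.

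| $n$ | $\xi$ | $c_n$ is at least | bound for $\xi=0$ |
|---|---|---|---|
| 2 | 0.1656 | 0.960 | 0.743 |
| 3 | 0.179 | 0.927 | 0.591 |
| 4 | 0.190 | 0.901 | 0.491 |
| 10 | 0.246 | 0.786 | 0.243 |

*Table I. Lower bounds from Eq. (9), for $n$ anti-kaons and a nucleon.*

For $n=2$ the coefficients in Eqs. (6) and (7) cannot be lowered. Take $W=0$ and $V_I=-v_I|\phi_\alpha\rangle\langle\phi_\alpha|$, where $\phi_\alpha\propto e^{-k^2/2\alpha^2}$ is normalised. The trial function $e^{-\mu T/\alpha^2}$ lies in the range of both Gaussian projectors, and its kinetic energy vanishes as $\alpha\to0$. In this limit $b_I(c)\to v_I$, and with the anti-kaons coupled to isospin one both bounds are saturated.

### B. The optimal constant for the heptaquark

I now determine $c_*\equiv c_2$. Write $\kappa=\cos\gamma$ and

$$r_j=\frac{\sin2j\gamma}{j\sin2\gamma},\qquad w_j=1+r_j .$$

**Criterion 2.** *For every mass ratio,*

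$$\frac1{c_*}=\sup_{f}\ \frac{\sum_{j\ge1}w_j\,(f_{j-1}+f_j)^2}{4\sum_{j\ge0}f_j^2},\tag{10}$$

*where $f$ runs over real square-summable sequences. For $\bar K\bar KN$,*

$$0.962\le c_*\le0.964 .\tag{11}$$

*The condition $g_1\le c_*$ is optimal. For any $c>c_*$ and any bounded $W$, there are real attractive s-wave potentials of finite rank, with $g_1\le c$, whose $I=3/2$ ground state energy is arbitrarily far below threshold.*

*Proof of Eq. (10).* Introduce the Jacobi momenta $\mathbf x_i=\mathbf k_i/\sqrt{2\mu}$ and $\mathbf y_i=\sin\gamma\;\mathbf q_i/\sqrt{2\mu}$. They satisfy $T=x_i^2+y_i^2$ and

$$\mathbf x_2=\cos\gamma\,\mathbf x_1+\sin\gamma\,\mathbf y_1,\qquad
\mathbf y_2=\sin\gamma\,\mathbf x_1-\cos\gamma\,\mathbf y_1 .$$

Both $\Pi_i$ commute with $T$. Hence $1/c_*$ is the norm of

$$A=\cos^2\theta_1\,\Pi_1+\cos^2\theta_2\,\Pi_2$$

on the five-dimensional sphere $T=1$, where $x_i=\cos\theta_i$.

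Replace a wave function by its root mean square over rotations and over the exchange $1\leftrightarrow2$. This preserves its norm. It does not decrease $\langle A\rangle$, by Minkowski's inequality applied to the averages $\Pi_i$. It is therefore enough to consider rotation invariant, symmetric wave functions. For these, $\Pi_i\psi$ depends on $\theta_i$ alone.

The functions of one angle $\theta\in[0,\pi/2]$ carry the measure $(4/\pi)\sin^22\theta\,d\theta$. An orthonormal basis is formed by the hyperspherical harmonics $e_j=\sin2j\theta/\sin2\theta$, of degree $2j-2$, with $j\geq1$.

Since $\Pi_1$ preserves the degree, $\Pi_1e_j(\theta_2)$ is a multiple of $e_j(\theta_1)$. At $\mathbf y_1=0$ one has $\theta_1=0$ and $\theta_2=\gamma$, so the multiple is $e_j(\gamma)/e_j(0)=r_j$. This is a Raynal–Revai coefficient [11].

On the symmetric functions, $A=CC^\dagger$ with

$$Cf=\frac{\cos\theta_1\,f(\theta_1)+\cos\theta_2\,f(\theta_2)}{\sqrt2}.$$

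Expand $f$ in the second orthonormal basis $\sin(2j+1)\theta/\sin2\theta$, $j\ge0$, with coefficients $f_j$. Then

$$\cos\theta\,f=\tfrac12\sum_{j\ge1}(f_{j-1}+f_j)\,e_j,\qquad
\|Cf\|^2=\tfrac14\sum_{j\ge1}w_j(f_{j-1}+f_j)^2 .$$

Since $\|A\|=\|C\|^2$, Eq. (10) follows.

*Proof of Eq. (11).* The first $w_j$ are listed in Table II. The sequence $f=(1,\,1.07,\,0.22,\,0.20,\,0.06,\,0,\dots)$ gives the quotient $9.2836/8.9476$ in Eq. (10). Hence $c_*<0.9639$.

For the other side I use the classical method of chain sequences [12]. Let $t_1=1$ and $0<t_j<1$ for $j\ge2$, and define

$$\Lambda_j=w_j\left(\frac1{t_j}+\frac1{1-t_{j+1}}\right).$$

The Cauchy–Schwarz inequality gives

$$w_j(f_{j-1}+f_j)^2\le\Lambda_j\left[t_jf_{j-1}^2+(1-t_{j+1})f_j^2\right].$$

The square brackets add up to $\sum f_j^2$, so $c_*\ge4/\sup_j\Lambda_j$.

For $j\le9$ take the $t_j$ of Table II, and for $j\ge10$ take $t_j=\frac12+\sum_{i\ge j}r_i$. The full series is

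$$\sum_{i\ge1}r_i=\frac{\pi-2\gamma}{2\sin2\gamma}=0.54403,$$

and its first nine terms sum to $0.58069$. Thus $t_{10}=0.46334$.

| $j$ | $w_j$ | $t_j$ | $\Lambda_j$ |
|---|---|---|---|
| 1 | 2 | 1 | 4.15796 |
| 2 | 0.238785 | 0.0732 | 4.1564 |
| 3 | 1.439265 | 0.733 | 4.1575 |
| 4 | 0.879044 | 0.344 | 4.1565 |
| 5 | 0.883758 | 0.451 | 4.1525 |
| 6 | 1.228112 | 0.597 | 4.1565 |
| 7 | 0.785357 | 0.415 | 4.1363 |
| 8 | 1.114848 | 0.650 | 4.1387 |
| 9 | 1.011524 | 0.540 | 3.7580 |

*Table II. Weights that prove $c_*\ge0.962$. Each row can be checked by hand.*

For $j\ge10$, the numbers $t_j$ and $1-t_{j+1}$ have sum $w_j$ and difference

$$u_j=r_j+2\sum_{i>j}r_i=\frac1{\sin2\gamma}\,\mathrm{Im}\left[\zeta^j\int_0^1s^{j-1}\frac{1+\zeta s}{1-\zeta s}\,ds\right],\qquad\zeta=e^{2i\gamma}.$$

Because $\mathrm{Re}\,\zeta=2\kappa^2-1<0$, the fraction has modulus at most one. So $|u_j|$ and $|r_j|$ are both at most $1/(j\sin2\gamma)$, where $\sin2\gamma=0.64850$. It follows that

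$$\frac{|u_j|}{w_j}\le\frac1{10\sin2\gamma-1}<0.183 .$$

Hence $0<t_j<1$, and $\Lambda_j=4/(1-u_j^2/w_j^2)<4.14$. All the $\Lambda_j$ are below $4.158$, so $c_*\ge0.962$.

*Proof of optimality.* For $c>c_*$ there is a symmetric $\psi$ with

$$\Big\langle T-c\sum_i\Pi_ik_i^2/2\mu\Big\rangle<0 .$$

Choose an orthonormal basis of s-wave functions that are smooth and compactly supported in $k$. Let $\Pi^{(d)}$ project on its first $d$ elements, and set $V_1=-c\,k\,\Pi^{(d)}k/2\mu$. This potential is attractive, has finite rank, and has $g_1\le c$.

Since $\Pi^{(d)}\to\Pi$ strongly, $\langle T+V^{(1)}+V^{(2)}\rangle$ is negative for large $d$. Now dilate the momenta in $\psi$ and in the basis by a factor $\ell$. This leaves $g_1$ unchanged and multiplies the negative expectation value by $\ell^2$, while $\langle W\rangle\le\|W\|$. The energy tends to $-\infty$ as $\ell$ grows. ∎

Since $c_*<0.969$, the local limit (1) is false for nonlocal s-wave forces. The proof also shows that no bounded $\bar K\bar K$ repulsion, however strong, can improve the constant.

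### C. The I=3/2 and I=1/2 states with empirical input

Consider $V_1=-\lambda|\phi\rangle\langle\phi|$, with a constant complex strength and any real form factor. The two-body equation gives the scattering length, positive for weak attraction,

$$a=\frac{R\,\eta}{1-\eta},\qquad
\eta=\lambda\Big\langle\phi\Big|\frac{2\mu}{k^2}\Big|\phi\Big\rangle,\qquad
R=\frac{\pi\,\phi(0)^2}{2\int_0^\infty\phi^2\,dk}.$$

The strength is $g_1=\max(\mathrm{Re}\,\eta,0)$. Suppose that

$$\mathrm{Re}\,a\ge0\quad\text{and}\quad|a|\le5R .\tag{12}$$

Then

$$1-\mathrm{Re}\,\eta=\frac{R\,(R+\mathrm{Re}\,a)}{|R+a|^2}\ge\frac{R+\mathrm{Re}\,a}{26R+2\,\mathrm{Re}\,a}\ge\frac1{26}.$$

Since $25/26<0.962$, *Eq. (12) excludes every $I=3/2$ state below threshold.*

The chiral analysis of Ref. [13] finds $a(K^-n)\simeq(0.6+0.7i)$ fm. Even for $|a|=1.2$ fm, Eq. (12) holds whenever $R\ge0.24$ fm. For the Yamaguchi form factor $1/(k^2+\beta^2)$ one has $R=2/\beta$, so all $\beta\le8.3\ \mathrm{fm}^{-1}$ are covered. The $\bar KN$ range parameters fitted in Ref. [6] are about $3$ to $4\ \mathrm{fm}^{-1}$.

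When $g_1\le0.962$, Eq. (7) reduces to $B\le\frac32b_0(0.962)$ for the $I=1/2$ state. Take a real Yamaguchi potential with binding energy $b$. Its eigenvalue condition keeps $\sqrt c\,\beta+\sqrt{2\mu b_0(c)}$ fixed, so

$$\sqrt{b_0(c)}=\sqrt b+(1-\sqrt c)\,\frac{\beta}{\sqrt{2\mu}} .$$

With $b\le30$ MeV, as for the $\Lambda(1405)$, and $\beta\le1$ GeV, this gives $B<58.3$ MeV. For these forces even the non-exotic doublet lies above 1872 MeV.

The bounds also apply to any three hadrons in which two, of masses $m_1$ and $m_2$, repel each other and interact in the s-wave with a third of mass $M$. The Jacobi momenta obey the relations of Section III B, with $\kappa^2=m_1m_2/[(m_1+M)(m_2+M)]$. For the $K-\bar K-N$ molecule of Ref. [2], Eq. (8) gives

$$B\le b_{K\bar K}(0.889)+b_{\bar KN}(0.889),$$

with each pair taken in its most strongly bound isospin channel.

### D. The quark model potentials

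The $\bar KN$ potentials of Ref. [2] are

$$V_1=-v\,|\phi_\alpha\rangle\langle\phi_\alpha|,\qquad V_0=3V_1,\qquad v=71.5\ \mathrm{MeV},$$

and $W$ is a Gaussian projector of strength $v'=234$ MeV. Here $g_1=4\mu v/\alpha^2=(304.6\ \mathrm{MeV}/\alpha)^2$.

The Hartree energy of $-40$ MeV was obtained for $\alpha=74$ MeV. At this $\alpha$, the trial function $\phi_\alpha$ already gives a single $\bar KN$ pair the energy $3\alpha^2/4\mu-v=-58.8$ MeV. The Hartree state therefore lies in the $\bar K+(\bar KN)$ continuum and does not establish binding. The exact Hamiltonian has the following two properties.

*(i) The onset of $I=3/2$ binding lies between $\alpha=304$ and $311$ MeV, for any $v'\geq0$.*

Criteria 1 and 2 exclude binding for $\alpha\ge311$ MeV. Binding at $g_1=1$ is the known Efimov effect [14], which I verify for completeness.

Write the pair projectors as $J_iJ_i^\dagger$, where $J_if=\phi(x_i)f(y_i)$ for $i=1,2$, with $\phi$ the Gaussian normalised in $\mathbf x$. The map $J_3$ is the analogue for the $\bar K\bar K$ pair. Put

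$$X=J_1^\dagger T^{-1}(J_1+J_2)-\frac1v,\qquad\psi=T^{-1}(J_1+J_2)f,$$

where $f$ is bounded and radial, with compact support away from the origin. Then

$$\langle\psi|H|\psi\rangle=-2\langle f|X|f\rangle-2v\|Xf\|^2+v'\|J_3^\dagger\psi\|^2 .$$

Replace $f$ by $\epsilon^{-3/2}f(y/\epsilon)$. The last term is $O(\epsilon^2)$, because the kernel of $J_3^\dagger T^{-1}J_i$ is bounded by a constant times $1/(y^2+y'^2)$. At $g_1=1$ the first term is $-4\pi^2\phi(0)^2\,\epsilon\,\langle f|Z-y|f\rangle+o(\epsilon)$, where

$$(Zf)(y_1)=\int\frac{d^3x_1}{2\pi^2}\,\frac{f(y_2)}{x_1^2+y_1^2},\qquad
Z\,\frac1{y^2}=\frac{\pi-2\gamma}{\sin2\gamma}\,\frac1y=\frac{1.088}{y}.$$

For $f=y^{-2}$ on $1<y<Y$, the form $\langle f|Z-y|f\rangle$ equals $4\pi(0.088)\ln Y+O(1)$. Taking $Y$ large and then $\epsilon$ small makes $\langle H\rangle$ negative.

*(ii) If the $I=0$ $\bar KN$ level is not below 1400 MeV, no number of anti-kaons binds to a nucleon with maximal isospin.*

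The binding energy $b$ of that level satisfies

$$3g_1\left[1-\sqrt\pi\,\rho\,e^{\rho^2}\mathrm{erfc}\,\rho\right]=1,\qquad\rho^2=2\mu b/\alpha^2 .$$

For $g_1=1-\kappa$ one has $\alpha^2/2\mu=218.5$ MeV. The left-hand side decreases with $\rho$ and equals $1.03$ at $\rho=0.4$. Hence $b>34.9$ MeV, and the level lies below 1400 MeV. A smaller $\alpha$ lowers it further, so the hypothesis forces $g_1<1-\kappa$.

For a radially decreasing form factor, the rearrangement inequality [15] gives

$$\langle\phi_\alpha|\,|\mathbf k+\mathbf Q|^{-2}|\phi_\alpha\rangle\le\langle\phi_\alpha|k^{-2}|\phi_\alpha\rangle .$$

By Cauchy–Schwarz, $V_1\ge-g_1|\mathbf k+\mathbf Q|^2/2\mu$, so for this special shape the shift costs nothing. Choosing $\mathbf Q=-\kappa\mathbf q_i$,

$$H\ge(1-\kappa-g_1)\sum_i\frac{p_i^2}{2\mu}\ge0$$

for every $n$.

## IV. Coupling to the decay channels

Let $\mathcal H$ be a self-adjoint Hamiltonian that also contains the channels $\bar K\pi\Sigma$ and $\bar K\pi\Lambda$. As in Refs. [5,6], the anti-kaon is a spectator in these channels. Let $P$ project on $\bar K\bar KN$ with $I=3/2$. Eliminating the other channels gives

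$$P(\mathcal H-z)^{-1}P=[H(z)-z]^{-1},$$

where $H(z)$ is Eq. (2) with the optical potentials $V_1(z-y_i^2)$.

**Criterion 3.** *Let $E_1<E_2<0$. Suppose that $V_1(z)$ has strength $g_1\le c_*$ whenever $\mathrm{Re}\,z\le E_2$ and $0<\mathrm{Im}\,z<\delta$, for some $\delta>0$. Then every normalised state with energies in $(E_1,E_2)$ obeys*

$$\langle P\rangle\le\frac1{2\pi}\ln\frac{E_1}{E_2}.\tag{13}$$

*Proof.* The proof of Criterion 1 works at each fixed spectator momentum, so $\mathrm{Re}\,H(z)\ge0$. Let $E=\mathrm{Re}\,z$, and let $\chi=P\chi$ be a unit vector. Put $\psi=[H(z)-z]^{-1}\chi$ and $G=\langle\chi|\psi\rangle$. Then

$$\mathrm{Re}\,G\ge|E|\,\|\psi\|^2\ge|E|\,|G|^2 .$$

So $G$ lies in the disc with diameter $[0,1/|E|]$, and $\mathrm{Im}\,G\le1/(2|E|)$. If $\mathcal F$ is the spectral projector of $\mathcal H$ on $(E_1,E_2)$, Stone's formula gives

$$\|\mathcal F\chi\|^2\le\int_{E_1}^{E_2}\frac{dE}{2\pi|E|}.$$

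This bounds $\|\mathcal FP\|^2=\|P\mathcal F\|^2$, which is Eq. (13). ∎

For the window $1862\pm9$ MeV, the $\bar K\bar KN$ probability is below 4.3%. The hypothesis concerns only the two-body optical potential. It must be checked for each coupled-channel model, and I have not done so for those of Refs. [5,6].

The p-wave channels $\pi\Xi$ and $\bar K\Sigma$ act as an effective three-body force $U$. When $g_1\le c_*$, an eigenstate of $H+U$ has $B\le-\langle\mathrm{Re}\,U\rangle$. These channels would have to supply at least the full 68 MeV.

## V. Conclusion

An $I=3/2$ heptaquark bound by s-wave pair forces needs an $I=1$ $\bar KN$ attraction above the fraction $c_*=0.963\pm0.001$ of the critical one. Below this value no such force binds it, and above it some do. Equation (10) gives the optimal constant for every mass ratio, and Eq. (8) is a closed lower bound, within 0.4% of it in the present case.

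Separable absorptive forces with the empirical $K^-n$ scattering length and a hadronic range do not reach this strength. The quark model potentials of Ref. [2] do not reach it either, once they are compatible with the $\Lambda(1405)$. In both cases the exotic molecule is absent at every mass below threshold.

These results assume nonrelativistic kinematics and a repulsive $\bar K\bar K$ force. They do not constrain compact pentaquarks, or states bound by higher partial waves or by strong three-body forces.
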